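# A short proof of the Bradford–Thom theorem on laws for finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that some non-trivial word in two letters, of length $O(n^{2/3}\log^3 n)$, is a law for every group of order at most $n$. This recovers the theorem of Bradford and Thom and removes the factor $(\log^* n)^2$ from their bound. A count of fixed points on the projective line replaces uniform expansion in $\mathrm{PSL}_2(p)$. One elementary lemma on normal subgroups replaces the structure theory of soluble groups.

## 1. Introduction

Let $F$ be the free group on $x,y$. A *law* for a group $G$ is a non-trivial word $w\in F$ such that $w(g,h)=1$ for all $g,h\in G$. For real $n\ge1$, let $f(n)$ be the length of the shortest word that is a law for every group of order at most $n$.

Bou-Rabee and McReynolds [2] proved $f(n)=O(n^3)$. Kassabov and Matucci [9] improved this to $O(n^{3/2})$, and Thom [12] to $O(n(\log\log n)^{9/2}/\log^2 n)$. The best previous bound is the theorem of Bradford and Thom [3, Theorem 1.1]:
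$$f(n)=O\big(n^{2/3}(\log n)^3(\log^* n)^2\big),$$
where $\log^*$ is the iterated logarithm. I know of no proof of it other than the original. In the other direction, $f(n)=\Omega(n^{1/3})$ [1, 6].

Put $\Phi(n)=n^{2/3}\log^3(2n)$. We prove the following slightly stronger statement.

**Theorem.** *There is an absolute constant $A$ such that $f(n)\le A\,\Phi(n)$ for all $n\ge 1$.*

Inverting this bound shows that the residual finiteness growth of $F$ is at least a constant times $n^{3/2}/(\log n)^{9/2}$. This is [3, Theorem 1.2] without the $\varepsilon$ in the exponent of the logarithm.

### What is new

The proof in [3] has three parts, and we simplify each of them.

1. **The groups $\mathrm{PSL}_2(q)$.** Here [3] uses the uniform spectral gap theorem of Breuillard and Gamburd [4], Dickson's classification of subgroups, and Kesten's theorem. Exceptional primes, proper prime powers and non-generating pairs are treated separately. We use only the Cauchy–Schwarz inequality and elementary properties of Möbius transformations. One argument covers all $q$ and all pairs (Section 3).

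2. **The other simple groups.** Here [3] uses tables of maximal element orders and treats $\mathrm{PSL}_3(q)$ and $\mathrm{PSU}_3(q)$ separately. We observe that few integers occur as element orders, so a crude uniform bound on their size suffices (Section 4).

3. **The reduction to simple groups.** Here [3] relies on the polylogarithmic laws for soluble groups from [12]. These use the Fitting and Frattini subgroups and the derived length of soluble linear groups. The size of the soluble radical is then split into $O(\log^* n)$ ranges. We replace all of this by Lemma 5 and a one-step recursion (Section 5).

Several ideas are retained. Lemma 1(a) comes from [6, 9, 10]. Lemma 1(b) and the method of Corollary 4 come from [12]. Sampling random words is the method of Kozma and Thom [10], and looking for two words in a common Borel subgroup is the idea of Bradford and Thom [3]. Everything we need from these papers is proved below.

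Like [3], we use the classification of finite simple groups, and our words are not explicit. The textbook facts that we quote about simple groups are listed in Section 4.

Throughout, "simple" means finite, non-abelian and simple. Logarithms without a base are natural, and implied constants are absolute.

## 2. Combining laws

We use two standard facts about $F$. The centraliser of a non-trivial element is infinite cyclic, and two non-commuting elements freely generate a free subgroup. We also use that a common law of several groups is a law for every subgroup of their direct product.

**Lemma 1.**

(a) *Let $w_1,\dots,w_m\in F$ be non-trivial words of length at most $L$. There is a non-trivial word of length at most $12m^2L$ that is killed by every homomorphism that kills some $w_i$.*

(b) *Let $u,v\in F$ be non-trivial. There is a word of length at most $3|u||v|$ that is a law for every group $G$ having a normal subgroup $N$ such that $u$ is a law for $N$ and $v$ is a law for $G/N$.*

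*Proof.* We first claim that, for any $u,v\neq1$, some $v'\in\{v,\,xvx^{-1},\,yvy^{-1}\}$ does not commute with $u$. Otherwise the infinite cyclic group $Z=C_F(u)$ is the centraliser of each of these three elements, so $x$ and $y$ normalise $Z$. Then $x^2$ and $y^2$ centralise $Z$, so they lie in $Z$ and commute, which is false.

(a) Repeat words so that their number is $2^j<2m$. Group them in pairs, and replace each pair $u,v$ by $[u,v']\ne1$, with $v'$ as in the claim. This commutator is killed whenever $u$ or $v$ is. Its length is at most $4L+4$, so the quantity "maximal length plus 2" grows by a factor of at most $4$. After $j$ rounds one word remains, of length at most $4^j(L+2)\le12m^2L$.

(b) By the claim, $v$ has a conjugate $v'$ of length at most $|v|+2$ that does not commute with $v$. Then $u(v,v')$ is non-trivial and has length at most $3|u||v|$. It is a law for $G$ because $v$ and $v'$ take their values in $N$. ∎

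Fix the word
$$\mu(x,y)=\big[[x,y],[x^{-1},y]\big].$$
It is non-trivial, has length at most $16$, and is a law for every metabelian group.

## 3. The groups $\mathrm{PSL}_2(q)$

The group $\mathrm{PSL}_2(q)$ acts on the $q+1$ points of the projective line. A non-identity element fixes at most two points. Each point stabiliser is conjugate to a group of maps $z\mapsto\alpha z+\beta$, so it is metabelian.

**Proposition 2.** *For $Q\ge2$, the groups $\mathrm{PSL}_2(q)$ with $q\le Q$ have a common law of length $O(Q^2\log^3Q)$.*

*Proof.* **Step 1: a random word.** Let $\ell=\lceil\log_2(3Q)\rceil$. Let $W$ be the set of the $s=2^\ell$ words of length $\ell$ in $x,y$ that use no inverse letters. Choose $(a,b)$ and $(c,d)$ independently and uniformly among the ordered pairs of distinct elements of $W$. Put
$$u=a^{-1}b,\qquad v=cd^{-1},\qquad w=\mu(u,v).$$

In reduced form, both $u$ and $u^{-1}$ begin with $x^{-1}$ or $y^{-1}$, and hence so does every non-zero power of $u$. Likewise, every non-zero power of $v$ begins with $x$ or $y$. Thus $u$ and $v$ do not lie in a common cyclic subgroup, so they do not commute. It follows that $w$ is always non-trivial. Its length is at most $32\ell$.

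**Step 2: the probability of vanishing.** Fix $q\le Q$ and any homomorphism $\pi:F\to\mathrm{PSL}_2(q)$. Put
$$t=q+1,\qquad \rho=\mathbb P[\pi(w)=1].$$
We show that $\rho\ge1/(9t)$.

Let $F$ act on the projective line through $\pi$, and fix a point $z$. Let $s_1,\dots,s_t$ be the sizes of the fibres of the map $a\mapsto az$ on $W$. Since $s\ge2t$, Cauchy–Schwarz shows that the number of ordered pairs $a\ne b$ with $az=bz$ is
$$\sum_i s_i^2-s\ \ge\ \frac{s^2}{t}-s\ \ge\ \frac{s^2}{2t}.$$
So $\mathbb P[uz=z]\ge1/(2t)$. The same count for the map $c\mapsto c^{-1}z$ gives $\mathbb P[vz=z]\ge1/(2t)$.

Let $X$ be the number of common fixed points of $u$ and $v$. Using independence and summing over $z$, we get
$$\mathbb E X\ge \frac1{4t}.\tag{1}$$

If $X\ge1$, then $\pi(u)$ and $\pi(v)$ lie in a common metabelian subgroup, so $\pi(w)=1$. Hence $\mathbb P[X\ge1]\le\rho$.

If $X\ge3$, then $\pi(u)=1$ and $\pi(v)=1$. These two events are independent, and each of them implies $\pi(w)=1$. Hence $\mathbb P[X\ge3]\le\rho^2$.

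Since $X\le t$, it follows that
$$\mathbb EX\le2\rho+t\rho^2.\tag{2}$$
By (1) and (2), $2t\rho+(t\rho)^2\ge\frac14$. As $\frac29+\frac1{81}<\frac14$, we conclude that
$$\rho\ge\frac1{9t}\ge\frac1{14Q}.$$

**Step 3: sampling.** Take $m=\lceil100\,Q\log Q\rceil$ independent copies $w_1,\dots,w_m$ of $w$. Since $|\mathrm{PSL}_2(q)|\le Q^3$, there are at most $Q^7$ pairs $(q,\pi)$. The probability that some $\pi$ kills none of the $w_i$ is therefore at most
$$Q^7e^{-m/(14Q)}<1.$$
So we can choose the $w_i$ such that every $\pi$ kills one of them. Lemma 1(a) now gives a common law of length at most $12m^2\cdot32\ell=O(Q^2\log^3Q)$. ∎

## 4. The other simple groups

By the classification, every simple group $T$, with finitely many exceptions, is alternating or of Lie type. In the latter case $T=H/Z(H)$. Here $H$ is the group of fixed points of a Steinberg endomorphism of a simply connected simple algebraic group, of rank $r$ and dimension $D$, in characteristic $p$. The associated parameter $q$ is a power of $p$, except for the Suzuki and Ree groups, where it is an odd power of $\sqrt2$ or $\sqrt3$.

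We use the following standard facts [11, Chapters 9, 22 and 24–26].

* **(F1)** We have $q\ge p$ and $D\ge r(r+2)$. Boundedly many groups $T$ share a given pair $(r,q)$. If $r=1$, then $T=\mathrm{PSL}_2(q)$.
* **(F2)** We have $|H|=q^D\prod_{i=1}^r(1-\varepsilon_iq^{-d_i})$, where $|\varepsilon_i|=1$ and $d_i\ge2$. Also $|Z(H)|\le r+1$. In particular, $|T|\ge4^{-r}q^D$.
* **(F3)** Every element of $H$ is the product of commuting semisimple and unipotent elements of $H$. The semisimple part lies in a maximal torus of $H$, and such a torus has order at most $(q+1)^r$. The unipotent part has the same order as its image in the adjoint representation. That image is a unipotent $D\times D$ matrix, so its order is at most $pD$.

We also use the known outer automorphism groups.

* **(F4)** For every simple group $T$, the group $\mathrm{Out}(T)$ is soluble of derived length at most $3$.

For Lie type, see [5, Theorem 2.5.12]. In all other cases $|\mathrm{Out}(T)|\le4$.

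Finally, an element of $\mathrm{Sym}(k)$ has order at most the product of its cycle lengths, and hence at most $2^k$.

**Proposition 3.** *The simple groups of order at most $n$ that are not isomorphic to any $\mathrm{PSL}_2(q)$ have a common law of length at most $n^{5/8+o(1)}$.*

*Proof.* We first show that there are at most $n^{1/8+o(1)}$ such groups, and that their elements have order at most $n^{3/8+o(1)}$. The finitely many exceptional groups do not affect these bounds.

If $|\mathrm{Alt}(k)|\le n$, then $k=o(\log n)$. So the number of alternating groups and their element orders are both at most $n^{o(1)}$.

Let $T$ be of Lie type, with $r\ge2$ and $|T|\le n$. By (F1) and (F2),
$$n\ge4^{-r}q^D\ge2^{r^2}.$$
Hence $r\le\sqrt{\log_2n}$. This gives $2^r\le n^{o(1)}$, then $q^D\le n^{1+o(1)}$ and $D=O(\log n)$, all uniformly in $T$.

Since $D\ge8$, we have $q\le n^{1/8+o(1)}$. So there are at most $n^{1/8+o(1)}$ pairs $(r,q)$, which bounds the number of groups. Since $(r+1)/D\le3/8$, (F3) shows that every element of $T$ has order at most
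$$pD(q+1)^r\le D\,2^rq^{r+1}\le n^{3/8+o(1)}.$$

Now let $E$ be the set of all orders of elements of the groups in the proposition. Each element order divides the order of its group, and a positive integer at most $n$ has at most $n^{o(1)}$ divisors [7, Theorem 315]. Therefore $|E|\le n^{1/8+o(1)}$. Applying Lemma 1(a) to the words $x^e$, for $e\in E$, gives a common law of length at most
$$12\,|E|^2\max E\le n^{5/8+o(1)}.\qquad∎$$

**Corollary 4.** *For $n\ge1$, the groups $\mathrm{Aut}(T^k)$, with $T$ simple, $k\ge1$ and $|T|^k\le n$, have a common law of length $O(\Phi(n))$.*

*Proof.* If $|\mathrm{PSL}_2(q)|\le n$, then $q\le2n^{1/3}$. Since $5/8<2/3$, Propositions 2 and 3 and Lemma 1(a) give a common law of length $O(\Phi(n))$ for all simple groups $T$ of order at most $n$. By (F4) and three applications of Lemma 1(b) with $v=[x,y]$, the corresponding groups $\mathrm{Aut}(T)$ have a common law $u_n$ of length $O(\Phi(n))$.

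The group $\mathrm{Aut}(T^k)=\mathrm{Aut}(T)\wr\mathrm{Sym}(k)$ has the normal subgroup $\mathrm{Aut}(T)^k$, with quotient $\mathrm{Sym}(k)$. We apply Lemma 1(b) in two ranges of $k$.

* For $k\le4$, the normal subgroup satisfies $u_n$ and the quotient satisfies $x^{12}$. This gives a common law of length $O(\Phi(n))$.
* For $k\ge5$, the normal subgroup satisfies $u_{n^{1/5}}$. Since $60^k\le|T|^k\le n$, the elements of $\mathrm{Sym}(k)$ have order at most $2^k\le n^{0.17}$. By Lemma 1(a), applied to the words $x^e$ with $1\le e\le n^{0.17}$, all these symmetric groups satisfy one law of length at most $12n^{0.51}$. This gives a common law of length $O(n^{0.51}\Phi(n^{1/5}))=O(n^{0.65})$.

Combine the two laws by Lemma 1(a). ∎

## 5. All finite groups

**Lemma 5.** *Let $K\ge2$ be an integer, let $n\ge K\cdot K!$, and let $G$ be a group of order at most $n$. Then one of the following holds.*

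(i) *$G$ has a metabelian normal subgroup $V$ such that $G/V$ embeds in a direct product of groups of order at most $n/K$.*

(ii) *$G$ has a normal subgroup $N$ of order less than $K$ such that $G/N$ embeds in $\mathrm{Aut}(T^k)$, where $T$ is simple, $k\ge1$ and $|T|^k\le n$.*

*Proof.* If $|G|<K$, then (i) holds with $V=1$. Otherwise, let $N$ be maximal among the normal subgroups of $G$ of order less than $K$. Let $M/N$ be a minimal normal subgroup of $G/N$, and let $C/N$ be its centraliser in $G/N$.

Suppose that $C=N$. Then $G/N$ acts faithfully on $M/N$ by conjugation. In particular, $M/N$ is non-abelian. Being minimal normal, it is a direct power $T^k$ of a simple group [8, Kapitel I, §9]. So (ii) holds.

Suppose that $C\ne N$. By the maximality of $N$, the normal subgroups $M$ and $C$ have order at least $K$, and hence index at most $n/K$. The normal subgroup $C_G(N)$ has index at most $|\mathrm{Aut}(N)|\le K!\le n/K$. Put
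$$V=M\cap C\cap C_G(N).$$
Then $G/V$ embeds in $G/M\times G/C\times G/C_G(N)$. Moreover, $[V,V]\le[M,C]\le N$, and $V$ centralises $N$. So $[V,V]$ is central in $V$, and (i) holds. ∎

*Proof of the Theorem.* Take $K=48^3$, and let $n\ge n_0:=K\cdot K!$.

In case (i) of Lemma 5, $V$ satisfies $\mu$, and $G/V$ satisfies every common law of the groups of order at most $n/K$. By Lemma 1(b), all groups in case (i) have a common law of length at most $48f(n/K)$.

In case (ii), $N$ satisfies $x^{K!}$, and $G/N$ satisfies the law of Corollary 4. By Lemma 1(b), all groups in case (ii) have a common law of length $O(\Phi(n))$.

Combining these two laws by Lemma 1(a), with $m=2$, we find an absolute constant $A$ such that
$$f(n)\le\max\big\{48^2f(n/K),\ A\,\Phi(n)\big\}\qquad(n\ge n_0).\tag{3}$$

Enlarge $A$ so that $f(n)\le A\,\Phi(n)$ for $1\le n\le n_0$. This is possible because $x^{n_0!}$ is a law for all groups of order at most $n_0$. Since $K^{2/3}=48^2$, we have
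$$48^2\,\Phi(n/K)\le\Phi(n)\qquad(n\ge n_0).$$
By (3) and induction on $j$, the bound $f(n)\le A\,\Phi(n)$ holds for $1\le n\le K^jn_0$, for every $j\ge0$. ∎
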